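\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\title{Baire-type properties of interpolating Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'andez, Hui and Shapiro proved that a family of weak$^*$ continuous functionals on $H^\infty$ is norm bounded if it is bounded at every Blaschke product. The case of arbitrary continuous functionals was left open, even with all inner functions in place of Blaschke products. Garnett and Nicolau proved that the interpolating Blaschke products span a dense subspace of $H^\infty$. Using a multiplicative form of the property $(MK)$ of Gabriyelyan, Osipov and Reznichenko, we show that whenever the interpolating Blaschke products are divided into countably many sets, the closed absolutely convex hull of one of these sets contains a ball of $H^\infty$. This strengthens both results and solves the problem of Fern\'andez, Hui and Shapiro affirmatively. It follows that a Fr\'echet space of analytic functions on the disc which contains all interpolating Blaschke products contains $H^\infty$. The span of these products is unordered Baire-like, although it is not a Baire space.
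\end{abstract}


\section{Introduction}


By the Banach--Steinhaus theorem, uniform boundedness of a family of functionals on a Banach space can be tested on any non-meager set. In some classical spaces a much smaller test set is enough. The model result is the Nikodym--Grothendieck theorem, see \cite[Chapter~I.3]{DU}.

\begin{theorem}\label{t:NG}
Let $\Sigma$ be a $\sigma$-algebra. If a family of continuous functionals on the Banach space of bounded $\Sigma$-measurable functions is bounded at every characteristic function, then it is norm bounded.
\end{theorem}

Let $H^\infty$ be the Banach algebra of bounded analytic functions on the unit disc $\DD$. We identify its elements with their boundary values on the unit circle $\TT$. Recall that $\Theta\in H^\infty$ is {\em inner} if $|\Theta|=1$ almost everywhere on $\TT$. In $H^\infty$ the natural substitutes for characteristic functions are inner functions and, in particular, Blaschke products (among which we count finite products and unimodular constants). One reason is the following theorem of Marshall.

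\begin{theorem}[\cite{Marshall}]\label{t:Marshall}
The closed unit ball of $H^\infty$ is the norm closed convex hull of the Blaschke products.
\end{theorem}

A Blaschke product $B$ is {\em interpolating} if there is $\delta>0$ such that
\begin{equation}\label{e:interp}
(1-|a|^2)\,|B'(a)|\geq \delta \quad\mbox{for every zero $a$ of $B$}.
\end{equation}
We denote by $\II$ the set of all interpolating Blaschke products. Garnett and Nicolau showed that this much smaller set still generates $H^\infty$.

\begin{theorem}[\cite{GN}]\label{t:GN}
The linear span of $\II$ is norm dense in $H^\infty$.
\end{theorem}

Later {\O}yma \cite{Oyma} proved that the closed convex hull of $\II$ contains a ball. Statements of this kind do not by themselves give uniform boundedness. For example, the convex hull of the finite Blaschke products is dense in the unit ball of the disc algebra, yet the unbounded sequence of functionals $f\mapsto n\widehat f(n)$ is bounded at each finite Blaschke product.

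For functionals from the predual $L^1/H^1_0$ of $H^\infty$, an analogue of Theorem~\ref{t:NG} was obtained by Fern\'andez \cite{Fer} with inner functions as the test set. It was sharpened by Fern\'andez, Hui and Shapiro.

\begin{theorem}[\cite{FHS}]\label{t:FHS}
If a family of weak$^*$ continuous functionals on $H^\infty$ is bounded at every Blaschke product, then it is norm bounded.
\end{theorem}

This corresponds to the case of countably additive measures in Theorem~\ref{t:NG}. The question about the whole dual space goes back to the same paper of 1989; see also Nygaard \cite{Ny1,Ny2}. To the best of our knowledge it has remained open.

\begin{problem}\label{prob:FHS}
Let a family $\mathcal F\subseteq (H^\infty)^*$ be bounded at every inner function. Is $\mathcal F$ norm bounded? Does boundedness at every Blaschke product suffice?
\end{problem}

We answer both questions affirmatively, and we show that even interpolating Blaschke products suffice. To formulate the result we need some terminology. A subset $A$ of a Banach space $X$ is {\em norming} if there is $c>0$ such that $\sup_{x\in A}|L(x)|\geq c\|L\|$ for all $L\in X^*$. By the Hahn--Banach theorem, this means that the closed absolutely convex hull of $A$ is a neighborhood of zero. A set is {\em thick} if it is not the union of an increasing sequence of non-norming sets. The thick sets are exactly the test sets for uniform boundedness, see \cite{Ny1,Ny2}. We shall drop the monotonicity.

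\begin{definition}
A subset of a Banach space is {\em strongly thick} if it cannot be covered by countably many non-norming sets.
\end{definition}

Our main theorem reads as follows.

\begin{theorem}\label{t:main}
The set $\II$ of interpolating Blaschke products is strongly thick in $H^\infty$.
\end{theorem}

The next corollary solves Problem~\ref{prob:FHS}. It improves Theorem~\ref{t:FHS} both in the class of functionals and in the test set.

\begin{corollary}\label{c:UBD}
Let $\mathcal F$ be a family of bounded operators from $H^\infty$ to a normed space. If $\sup_{T\in\mathcal F}\|TB\|<\infty$ for every $B\in\II$, then $\sup_{T\in\mathcal F}\|T\|<\infty$.
\end{corollary}

The plan of the proof is taken from the article of Gabriyelyan, Osipov and Reznichenko \cite{GOR}, although no theorem of that article is used. A sequence $(x_n)$ in a topological vector space is {\em Mackey null} if $t_nx_n\to0$ for some increasing unbounded sequence $(t_n)$ of positive numbers.

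\begin{definition}[\cite{GOR}]
A topological vector space has the {\em property $(MK)$} if each subsequence of a Mackey null sequence has a further subsequence whose series converges.
\end{definition}

The idea of \cite{GOR} is to choose points which escape from given small sets by so wide a margin that the $n$-th point can be divided by $2^n$. Summability is then needed only for the damped sequence, and a category argument is applied to that sequence.

The span of the inner functions does not have the property $(MK)$ (Proposition~\ref{p:span}), so we carry out this plan multiplicatively. Division by $2^n$ is replaced by a Frostman shift whose parameter is at distance about $2^{-n}$ from $\TT$, and the series is replaced by an infinite product. The necessary facts on Frostman shifts are collected in Section~\ref{sec:CN}. In Section~\ref{sec:MK} we prove that, for any sequence $(L_n)$ of functionals of norm one, there is a single finite product of interpolating Blaschke products on whose model space $L_n$ has norm at least $c2^{-n}$ for every $n$ (Theorem~\ref{t:MK}). Here we also use a localized version of the construction of Garnett and Nicolau.

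Theorem~\ref{t:main} and Corollary~\ref{c:UBD} are proved in Section~\ref{sec:main}. Since $\II$ has no linear structure, the category argument gives only an estimate of H\"older type (Proposition~\ref{p:Holder}). This is enough, because the loss $2^{-n}$ is fixed before the functionals are chosen. Section~\ref{sec:appl} contains applications to the span of inner functions and to spaces of analytic functions.


\section{Carleson--Newman Blaschke products and Frostman shifts}\label{sec:CN}


In this section we fix notation and prove five lemmas. They are known or are variations of known facts, but we need them in a specific form. The letters $c$ and $C$ denote positive absolute constants which may change from line to line, and $\w=\{0,1,2,\dots\}$.

For $z,a\in\DD$, put
\[
\rho(z,a):=\Big|\frac{z-a}{1-\bar az}\Big|,\qquad
\sigma(z,a):=1-\rho(z,a)^2=\frac{(1-|z|^2)(1-|a|^2)}{|1-\bar az|^2},
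\]
and let $\beta:=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic metric. These functions are invariant under automorphisms of $\DD$, and $\beta\geq\rho$. A sequence is {\em $\eta$-separated} if its terms with distinct indices are at hyperbolic distance at least $\eta$. It is {\em separated} if this holds for some $\eta>0$.

For a Blaschke product $B$, let $Z(B)$ be the sequence of its zeros, repeated according to multiplicity, and let
\[
P_B(z):=\sum_{a\in Z(B)}\sigma(z,a)\qquad(z\in\DD).
\]
Since $|B(z)|^2=\prod_a(1-\sigma(z,a))$, we have
\begin{equation}\label{e:PB}
1-P_B\leq |B|^2\leq e^{-P_B}.
\end{equation}
Moving $z'$ to the origin, we see that $\sigma(z,a)\leq e^{\beta(z,z')}\sigma(z',a)$. Hence
\begin{equation}\label{e:Harnack}
P_B(z)\leq e^{\beta(z,z')}P_B(z')\qquad(z,z'\in\DD).
\end{equation}
We call $B$ a {\em Carleson--Newman product} if $P_B$ is bounded. The {\em Frostman shifts} of an inner function $\Theta$ are the inner functions
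\[
\Theta^{[a]}:=\frac{\Theta-a}{1-\bar a\Theta}\qquad(a\in\DD).
\]

We use the following classical results, see Theorems II.6.4, II.3.9, VII.1.1 and Lemma VI.3.3 of \cite{Garnett}.
\begin{enumerate}
\item[(F1)] (Frostman) If $\Theta$ is inner, then $\Theta^{[a]}$ is a Blaschke product for all $a\in\DD$ outside a set of logarithmic capacity zero. In particular, this holds for almost every point of each circle $|a|=r$, $0<r<1$.
\item[(F2)] (Carleson) If $P_B\leq \kappa$, then $\sum_{a\in Z(B)}(1-|a|^2)|f(a)|^2\leq C\kappa\|f\|_2^2$ for every $f\in H^2$.
\item[(F3)] (Carleson) A Blaschke product $B$ is interpolating if, and only if, $P_B$ is bounded and $Z(B)$ is separated.
\end{enumerate}
If $P_B$ is bounded, then the number of zeros of $B$ in a hyperbolic disc of radius one is uniformly bounded, so $Z(B)$ is a finite union of separated sequences. Thus, by (F3), every Carleson--Newman product is a finite product of members of $\II$.

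\begin{lemma}\label{l:CN}
Let $\Theta$ be inner, $R>0$ and $0<\gamma<1$. Assume that for each $z\in\DD$ there is $z'\in\DD$ with $\beta(z,z')\leq R$ and $|\Theta(z')|\geq\gamma$. Then $\Theta$ is a Blaschke product and $P_\Theta\leq 2e^R\log(1/\gamma)$.
\end{lemma}

\begin{proof}
Write $\Theta=BS$, where $B$ is a Blaschke product and $S$ is an inner function without zeros. By Harnack's inequality, $-\log|S|\leq e^R\log(1/\gamma)$ on $\DD$. So $1/S\in H^\infty$, and $S$ is constant. The bound for $P_B$ follows from (\ref{e:PB}) and (\ref{e:Harnack}).
\end{proof}

\begin{lemma}\label{l:local}
Let $B$ be a Blaschke product with $P_B\leq\kappa$, let $0<\gamma<1$, and let $u$ be an inner function such that $|u|\leq\gamma$ on $Z(B)$. Then
\[
P_B(z)\leq C\kappa(1-\gamma)^{-2}\big(1-|u(z)|^2\big)\qquad(z\in\DD).
\]
\end{lemma}

\begin{proof}
Composing $B$ and $u$ with an automorphism of $\DD$, we may assume that $z=0$. If $|u(0)|\leq\frac{1+\gamma}2$, then $1-|u(0)|^2\geq\frac{1-\gamma}2$ and the inequality is clear. Otherwise $|u-u(0)|\geq\frac{1-\gamma}2$ on $Z(B)$. It remains to apply (F2) to $f=u-u(0)$, for which $\|f\|_2^2=1-|u(0)|^2$.
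\end{proof}

The next lemma is a form of Hoffman's lemma \cite{Hoffman}. It implies that $\II$ is relatively open in the set of inner functions.

\begin{lemma}\label{l:open}
For all $\eta,\kappa>0$ there is $\e=\e(\eta,\kappa)>0$ with the following property. Let $B$ be a Blaschke product such that $P_B\leq\kappa$ and $Z(B)$ is $3\eta$-separated, and let $\Theta$ be an inner function with $\|\Theta-B\|<\e$. Then $\Theta\in\II$, and there is a bijection $a\mapsto a'$ of $Z(B)$ onto $Z(\Theta)$ with $\beta(a,a')<\eta$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the open hyperbolic discs of radius $\eta$ centered at the zeros of $B$. There is $C_\eta>0$ such that $-\log\rho(z,a)\leq C_\eta\sigma(z,a)$ whenever $\beta(z,a)\geq\eta$. Hence $|B|\geq 2\e$ outside $U$, where $\e:=\frac12e^{-C_\eta\kappa}$. If $\|\Theta-B\|<\e$, then $|\Theta|>\e$ outside $U$ and, by Rouch\'e's theorem, $\Theta$ has exactly one zero in each of the discs. These zeros are $\eta$-separated. By Lemma~\ref{l:CN}, $\Theta$ is a Carleson--Newman product, and (F3) applies.
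\end{proof}

For an inner function $\Theta$, we consider the {\em model space}
\[
M(\Theta):=\{f\in H^\infty:\ \Theta\bar f\in H^\infty\},
\]
where conjugation is taken on $\TT$. It is a closed subspace of $H^\infty$ which contains all inner divisors of $\Theta$, including the constant $1$. If $u$ divides $\Theta$, then $M(u)\subseteq M(\Theta)$. For $L\in(H^\infty)^*$, we denote by $\|L\|_\Theta$ the norm of the restriction of $L$ to $M(\Theta)$.

Marshall and Stray \cite{MS} proved that Carleson--Newman products belong to the closure of $\II$. We need to know the form of an approximating product.

\begin{lemma}\label{l:MS}
For every Carleson--Newman product $V$ there is $h\in M(V)$ such that $\|h\|<\frac14$ and $V\,\dfrac{1+\bar h}{1+h}\in\II$.
\end{lemma}

\begin{proof}
{\em Claim. If $B_1,B_2\in\II$ and $\tau>0$, then there are a subproduct $B$ of $B_2$ and $t\in(0,\tau)$ such that}
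\[
B_1B_2\,\frac{1-t\bar B}{1-tB}=B_1\cdot\frac{B_2}{B}\cdot B^{[t]}\in\II.
\]

Indeed, choose $\eta,\kappa>0$ such that each of $Z(B_1)$ and $Z(B_2)$ is $3\eta$-separated and $P_{B_2}\leq\kappa$. Take $0<t<\min\{\tau,\eta,\frac12,\frac14\e(\eta,\kappa)\}$. Let $B$ be formed by those zeros of $B_2$ whose hyperbolic distance to $Z(B_1)$ is less than $t/2$. Since $\|B^{[t]}-B\|\leq 4t$, Lemma~\ref{l:open} shows that $B^{[t]}\in\II$ and that its zeros are points $a'$ with $\beta(a,a')<\eta$, $a\in Z(B)$. In particular, the zeros of $(B_2/B)B^{[t]}$ are $\eta$-separated.

Let $a\in Z(B)$, and let $b\in Z(B_1)$ satisfy $\beta(a,b)<t/2$. As $B(a)=0$ and $B(a')=t$, the Schwarz--Pick lemma gives $\beta(a,a')\geq t$. So $\beta(a',b)>t/2$. The distance from $a'$ to any other zero of $B_1$ is at least $3\eta-\eta-t/2>\eta$. The zeros of $B_2/B$ are at distance at least $t/2$ from $Z(B_1)$ by definition. Hence the Carleson--Newman product $B_1(B_2/B)B^{[t]}$ has separated zeros, and the claim follows from (F3).
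\smallskip

Now write $V=V_1\cdots V_k$ with $V_i\in\II$, and choose $\tau>0$ with $(1+\tau)^k<\frac54$. We adjoin the factors $V_2,\dots,V_k$ one at a time, applying the claim at each step. This gives $V\bar q/q\in\II$, where $q=\prod_{i=2}^k(1-t_iW_i)$, $0<t_i<\tau$ and $W_i$ divides $V_i$. The function $q$ is a linear combination of inner divisors of $V$. Therefore $h:=q-1$ is as required.
\end{proof}

The last lemma combines Crofoot's transform \cite{Crofoot} with averaging over a circle, a device familiar from \cite{BGM}.

\begin{lemma}\label{l:shift}
Let $\Theta=\Theta_1\cdots\Theta_N$, where all $\Theta_j$ are inner, and put $v_a:=\Theta_1^{[a]}\cdots\Theta_N^{[a]}$. For every $L\in(H^\infty)^*$ and $0<r<1$, the inequality
\[
\|L\|_{v_a}\geq\tfrac12(1-r)^N\|L\|_\Theta
\]
holds for all $a$ in a subset of positive length of the circle $|a|=r$.
\end{lemma}

\begin{proof}
Choose $g\in M(\Theta)$ with $\|g\|=1$ and $|L(g)|\geq\frac12\|L\|_\Theta$. Set $q_a:=\prod_j(1-\bar a\Theta_j)$ and $g_a:=g/q_a$. On $\TT$ we have $v_a=\Theta\overline{q_a}/q_a$, and hence $v_a\overline{g_a}=\Theta\bar g/q_a\in H^\infty$. Thus $g_a\in M(v_a)$, and $\|g_a\|\leq(1-r)^{-N}$ if $|a|=r$. The function $a\mapsto L(g_a)$ is antiholomorphic in $\DD$, so its mean over the circle $|a|=r$ equals $L(g)$. Consequently, $|L(g_a)|\geq|L(g)|$ on a set of positive length.
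\end{proof}


\section{A multiplicative form of the property $(MK)$}\label{sec:MK}


The aim of this section is Theorem~\ref{t:MK}. We begin with dyadic notation. A {\em dyadic arc} of length $|I|=2^{-n}$, where $n\in\w$, is a set
\[
I=\{e^{2\pi ix}: k2^{-n}\leq x<(k+1)2^{-n}\},\qquad k=0,\dots,2^n-1.
\]
The letters $I,J,K$ always denote dyadic arcs. Put
\[
Q(I):=\{r\zeta:\ \zeta\in I,\ 0<1-r\leq|I|\},\qquad
T(I):=\{z\in Q(I):\ 1-|z|>|I|/2\},
\]
and fix a point $z_I\in T(I)$. The sets $T(I)$ form a partition of $\DD$, and $Q(I)=\bigcup_{J\subseteq I}T(J)$. For $z,a\in Q(I)$ we have $|1-\bar az|\leq 9|I|$. Therefore
\begin{equation}\label{e:diam}
\sigma(z,a)\geq t^2/81\quad\mbox{ if }\ z,a\in Q(I)\ \mbox{ and }\ \min\{1-|z|,1-|a|\}\geq t|I|.
\end{equation}
So the hyperbolic distance between two such points has a bound depending only on $t$.

For a Blaschke product $B$, let $n_B(J)$ be the number of its zeros in $T(J)$, and let
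\[
D_B(I):=\frac1{|I|}\sum_{J\subseteq I}n_B(J)\,|J|.
\]
Observe that $\sum_{a\in Z(B)\cap Q(I)}(1-|a|)$ lies between $\frac12|I|D_B(I)$ and $|I|D_B(I)$.

\begin{lemma}\label{l:dyadic}
There are absolute constants $c_1\in(0,1]$ and $C_1\geq1$ such that, for every Blaschke product $B$ and every dyadic arc $I$:
\begin{enumerate}
\item[{\rm(i)}] $P_B(z_I)\geq c_1D_B(I)$;
\item[{\rm(ii)}] $\sup_{\DD}P_B\leq C_1\sup_JD_B(J)$;
\item[{\rm(iii)}] for each $t\in(0,\frac12)$ there is $z\in Q(I)$ such that $1-|z|=t|I|$ and
\[
P_B(z)\leq C_1\big(D_B(I)+tP_B(z_I)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds because $\sigma(z_I,a)\geq(1-|a|)/(162|I|)$ for all $a\in Q(I)$.

(ii) is the conformally invariant description of Carleson measures \cite[Lemma~VI.3.3]{Garnett}, applied to $\sum_{a\in Z(B)}(1-|a|^2)\delta_a$. Dyadic arcs suffice, since every arc is covered by two dyadic arcs of comparable length.

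(iii) Let $r:=1-t|I|$, and consider the points $z=r\zeta$ with $\zeta$ in the middle half of $I$. If $a\notin Q(I)$, then either $1-|a|>|I|$, or $|a|\geq\frac12$ and $a/|a|\notin I$. In both cases $|1-\bar az|\geq c|I|$, and hence
\[
|1-\bar az_I|\leq|1-\bar az|+|z-z_I|\leq C|1-\bar az|.
\]
Since $1-|z|^2\leq4t(1-|z_I|^2)$, we get $\sigma(z,a)\leq Ct\,\sigma(z_I,a)$. So the zeros outside $Q(I)$ contribute at most $CtP_B(z_I)$ to $P_B(z)$. Next, with $m$ the normalized Lebesgue measure,
\[
\int_\TT\sigma(r\zeta,a)\,dm(\zeta)=\frac{(1-r^2)(1-|a|^2)}{1-r^2|a|^2}\leq2(1-|a|).
\]
The middle half of $I$ has measure $|I|/2$. Hence it contains a point $\zeta$ for which the zeros in $Q(I)$ contribute at most $4D_B(I)$ to $P_B(r\zeta)$.
\end{proof}

The method of the next proof, a factorization into boundedly many factors with Carleson--Newman Frostman shifts, is that of Garnett and Nicolau \cite{GN}. Cyclic distribution of zeros among factors goes back to Hoffman \cite{Hoffman}. What we need in addition is the pointwise bound on $P_v$, which will allow us to multiply infinitely many of the resulting products.

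\begin{proposition}\label{p:GN}
There is an absolute constant $C_2$ with the following property. For every Blaschke product $u$ with $|u(0)|\geq\frac78$ and every $L\in(H^\infty)^*$, there is a Blaschke product $v$ such that
\[
P_v\leq C_2\,(1-|u|^2)\ \mbox{ on }\DD\qquad\mbox{and}\qquad \|L\|_u\leq C_2\|L\|_v.
\]
\end{proposition}

\begin{proof}
Write $D:=D_u$. Then $D(\TT)\leq2\sum_{a\in Z(u)}(1-|a|)\leq2\log\frac87<\frac12$. We define families of dyadic arcs by induction, starting from $\HH_0:=\{\TT\}$. Let $\GG_k$ consist of the maximal arcs among those $I$ which lie in a member of $\HH_k$ and satisfy $D(I)>\frac12$. For $I\in\GG_k$, let $\HH(I)$ consist of the maximal arcs $J\subseteq I$ with $D(J)\leq\frac14$. Put $\HH_{k+1}:=\bigcup_{I\in\GG_k}\HH(I)$ and $\GG:=\bigcup_k\GG_k$.

For $I\in\GG$, let $\RR(I)$ be the family of dyadic subarcs of $I$ which are contained in no member of $\HH(I)$. Note that $I\in\RR(I)$. If $I,I'\in\GG$ and $I'\subsetneq I$, then $I'$ is a proper subarc of a member of $\HH(I)$. So the families $\RR(I)$ are pairwise disjoint. We record four properties.
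\smallskip

(a) {\em $D(I)\leq1$ for every $I\in\GG$.} Indeed, the dyadic parent $I'$ of $I$ satisfies $D(I')\leq\frac12$, and $D(I)\leq2D(I')$.
\smallskip

(b) {\em For $I\in\GG$, the family $\HH(I)$ covers $I$ up to a null set.} For all large $n$, an uncovered point lies in an arc $J$ with $|J|=2^{-n}$ and $D(J)>\frac14$. The total length of such arcs is at most $4\sum_{|J|\leq2^{-n}}n_u(J)|J|$, which tends to zero by the Blaschke condition.
\smallskip

(c) {\em If $n_u(J)>0$, then $J\in\RR(I)$ for some $I\in\GG$.} Since $D(J)\geq1$, the arc $J$ lies in a member of $\GG_0$. Let $I\in\GG_k$ be the smallest member of $\GG$ containing $J$. If $J$ were contained in a member of $\HH(I)$, it would be contained in a member of $\GG_{k+1}$, contrary to the choice of $I$.
\smallskip

(d) {\em $\sum\{|I|: I\in\GG,\ I\subseteq K\}\leq2|K|$ for every dyadic arc $K$.} If $I\in\GG_k$ and $J\in\HH(I)$, then the members of $\GG_{k+1}$ inside $J$ have total length at most $2D(J)|J|\leq|J|/2$. So those inside $I$ have total length at most $|I|/2$. Now sum a geometric series for each maximal member of $\{I\in\GG: I\subseteq K\}$.
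\smallskip

Let $N$ be the least power of $2$ with $N\geq48C_1/c_1$. For each $n$, list the arcs of length $2^{-n}$ in $\GG$ in their natural order and color them cyclically by $1,\dots,N$. The terms of this list which lie in a given arc $K$ are consecutive. If there are $p$ of them, then at most $1+p/N$ have a given color $j$. Together with (d) this yields
\begin{equation}\label{e:color}
\sum\big\{|I|:\ I\in\GG\mbox{ has color }j,\ I\subseteq K,\ |I|<|K|/N\big\}\leq\frac{3|K|}N.
\end{equation}

Let $u_j$ be the subproduct of $u$ formed by the zeros in the sets $T(J)$, where $J\in\RR(I)$ and $I$ has color $j$. Let $w_j$ be the Blaschke product with the simple zeros $z_J$, where $J\in\HH(I)$ and $I$ has color $j$; it exists by (d). Put
\[
B_j:=u_jw_j,\qquad w:=w_1\cdots w_N.
\]
By (c), we may normalize the factors so that $B_1\cdots B_N=uw$. By (a) and (b), the zeros of $B_j$ which come from one arc $I\in\GG$ contribute at most $2|I|$ to the sum $\sum_Jn_{B_j}(J)|J|$.
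\smallskip

{\em Claim 1. If $D_{B_j}(K')<1$ for all $K'\subseteq K$ with $|K'|\geq|K|/N$, then $D_{B_j}(K)\leq6/N$.}
\smallskip

Let $I\in\GG$ have color $j$. By (b), we have $D_{B_j}(K')\geq D_{w_j}(K')\geq1$ for every $K'\in\RR(I)\cup\HH(I)$. Hence, if $I\supseteq K$, then $K$ is a proper subarc of a member of $\HH(I)$, and no zero coming from $I$ lies in $Q(K)$. If $I\subseteq K$, then $|I|<|K|/N$, because $I\in\RR(I)$. Claim 1 now follows from (\ref{e:color}).
\smallskip

Set $r:=(1-c_1/3)^{1/2}$ and $v_a:=B_1^{[a]}\cdots B_N^{[a]}$.
\smallskip

{\em Claim 2. If $|a|=r$, then $v_a$ is a Blaschke product and $P_{v_a}\leq C$.}
\smallskip

Fix $j$ and $z\in\DD$, and let $K$ be the arc with $z\in T(K)$. Assume first that $P_{B_j}(z_{K'})\geq c_1$ for some $K'\subseteq K$ with $|K'|\geq|K|/N$. Put $z':=z_{K'}$. Then (\ref{e:PB}) gives
\[
|B_j(z')|^2\leq e^{-c_1}\leq1-c_1/2.
\]
In the opposite case $P_{B_j}(z_K)<c_1$, and $D_{B_j}(K)\leq6/N$ by Lemma~\ref{l:dyadic}(i) and Claim 1. Lemma~\ref{l:dyadic}(iii) with $t=1/(8C_1)$ provides $z'\in Q(K)$ such that $1-|z'|=t|K|$ and $P_{B_j}(z')\leq c_1/8+c_1/8$. Then (\ref{e:PB}) gives
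\[
|B_j(z')|^2\geq1-c_1/4.
\]
In both cases $\beta(z,z')\leq C$ by (\ref{e:diam}), and $\big||B_j(z')|^2-r^2\big|\geq c_1/12$. The last inequality implies $|B_j^{[a]}(z')|\geq c_1/48$. By Lemma~\ref{l:CN}, $B_j^{[a]}$ is a Blaschke product with $P_{B_j^{[a]}}\leq C$. As $N$ is an absolute constant, Claim 2 follows.
\smallskip

{\em Claim 3. If $|a|=r$, then $P_{v_a}\leq C(1-|u|^2)$.}
\smallskip

First we estimate $P_w$. Given $K$, among the arcs $I\in\GG$ with $I\supsetneq K$ only the smallest one can have members of $\HH(I)$ inside $K$. So (d) implies $D_w(K)\leq3$, and $P_w\leq3C_1$ by Lemma~\ref{l:dyadic}(ii). If $z_J$ is a zero of $w$, then the parent $J'$ of $J$ satisfies $D(J')>\frac14$. By Lemma~\ref{l:dyadic}(i), (\ref{e:diam}) and (\ref{e:Harnack}), we get $P_u(z_J)\geq c$, and so $|u(z_J)|^2\leq e^{-c}$. Now (\ref{e:PB}) and Lemma~\ref{l:local} give
\[
1-|w|^2\leq P_w\leq C(1-|u|^2).
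\]
Let $z$ be a zero of $v_a$. Then $|B_j(z)|=r$ for some $j$, whence $|u(z)w(z)|\leq r$. Therefore
\[
1-r^2\leq\big(1-|u(z)|^2\big)+\big(1-|w(z)|^2\big)\leq C\big(1-|u(z)|^2\big).
\]
Thus $|u|\leq\gamma$ on $Z(v_a)$ for an absolute constant $\gamma<1$. Claim 3 follows from Claim 2 and Lemma~\ref{l:local}.
\smallskip

Finally, by Lemma~\ref{l:shift} there is $a$ with $|a|=r$ and
\[
\|L\|_{v_a}\geq\tfrac12(1-r)^N\|L\|_{uw}\geq\tfrac12(1-r)^N\|L\|_u.
\]
Since $r$ and $N$ are absolute constants, we can take $v:=v_a$.
\end{proof}

The following theorem is our substitute for the property $(MK)$.

\begin{theorem}\label{t:MK}
There is an absolute constant $c_0>0$ such that, for every sequence $\{L_n\}_{n\in\w}$ of functionals of norm one on $H^\infty$, there is a Carleson--Newman product $V$ with
\[
\|L_n\|_V\geq c_0\,2^{-n}\quad\mbox{ for all }n\in\w.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:Marshall}, there are Blaschke products $b_n$ with $|L_n(b_n)|\geq\frac12$. Put
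\[
\Theta_n(z):=z\,b_0(z)\cdots b_n(z),\qquad r_n:=1-2^{-n-3}.
\]
Since $b_n\in M(\Theta_n)$, we have $\|L_n\|_{\Theta_n}\geq\frac12$. By Lemma~\ref{l:shift} with $N=1$ and by (F1), there is $a_n$ with $|a_n|=r_n$ such that $u_n:=\Theta_n^{[a_n]}$ is a Blaschke product and
\[
\|L_n\|_{u_n}\geq2^{-n-5}.
\]

We claim that
\begin{equation}\label{e:sum}
\sum_{n\in\w}\big(1-|u_n(z)|^2\big)\leq16\qquad(z\in\DD).
\end{equation}
Indeed, fix $z$ and let $x_n:=(1-|\Theta_n(z)|)/(1-r_n)>0$. As $|\Theta_{n+1}(z)|\leq|\Theta_n(z)|$, we have $x_{n+1}\geq2x_n$. Moreover,
\[
1-|u_n(z)|^2=\sigma\big(\Theta_n(z),a_n\big)\leq
\frac{4(1-|\Theta_n(z)|)(1-r_n)}{\max\{1-|\Theta_n(z)|,\,1-r_n\}^2}=4\min\{x_n,x_n^{-1}\}.
\]
Each of the sums $\sum_{x_n\leq1}x_n$ and $\sum_{x_n>1}x_n^{-1}$ is at most $2$, and (\ref{e:sum}) follows.

Since $|u_n(0)|=r_n\geq\frac78$, Proposition~\ref{p:GN} applies to $u_n$ and $L_n$. It gives a Blaschke product $v_n$, and $\sum_nP_{v_n}\leq16C_2$ by (\ref{e:sum}). At $z=0$ this is the Blaschke condition for the zeros of all $v_n$ taken together. Let $V$ be the Blaschke product with these zeros. Then $P_V\leq16C_2$. Each $v_n$ divides $V$, so $\|L_n\|_V\geq\|L_n\|_{v_n}\geq2^{-n-5}/C_2$.
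\end{proof}


\section{Strong thickness of the set of interpolating Blaschke products}\label{sec:main}


We now turn to the category argument. It takes place in the Banach space $M(V)$, whose open unit ball parametrizes a family of inner functions.

\begin{proposition}\label{p:Holder}
Let $\II=\bigcup_{k\in\w}A_k$, and let $V$ be a Carleson--Newman product. Then there are $k\in\w$ and numbers $\Lambda,\theta>0$ such that
\[
\|L\|_V\leq\Lambda\Big(\sup_{B\in A_k}|L(B)|\Big)^{\theta}
\]
for every $L\in(H^\infty)^*$ with $\|L\|\leq1$.
\end{proposition}

\begin{proof}
For $h\in M(V)$, put $h^*:=V\bar h$. The map $h\mapsto h^*$ is a conjugate linear isometric involution of $M(V)$. If $\|h\|<1$, then
\[
\Phi(h):=\frac{V+h^*}{1+h}=V\,\frac{1+\bar h}{1+h}
\]
is an inner function, and the map $\Phi$ is norm continuous. By Lemmas~\ref{l:open} and \ref{l:MS}, the set
\[
O:=\big\{h\in M(V):\ \|h\|<\tfrac14,\ \Phi(h)\in\II\big\}
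\]
is open in $M(V)$ and non-empty. It is covered by the relatively closed sets $O\cap\Phi^{-1}(\overline{A_k})$. By the Baire theorem, there are $k\in\w$, $h_0\in O$ and $t\in(0,1)$ such that
\begin{equation}\label{e:ball}
h\in O\ \mbox{ and }\ \Phi(h)\in\overline{A_k}\quad\mbox{ whenever }h\in M(V)\mbox{ and }\|h-h_0\|\leq2t.
\end{equation}
Fix $L$ with $\|L\|\leq1$ and $g\in M(V)$ with $\|g\|\leq1$. Put $s:=\sup_{B\in A_k}|L(B)|$.
\smallskip

{\em Claim. If $h\in M(V)$ and $\|h-h_0\|\leq t$, then $\big|L\big(g/(1+h)\big)\big|\leq s/t$.}
\smallskip

Indeed, by (\ref{e:ball}) we have $\|h+t\zeta g^*\|<\frac14$ for $|\zeta|\leq1$. So the $H^\infty$-valued function
\[
G(\zeta):=\frac{\zeta(V+h^*)+tg}{1+h+t\zeta g^*}
\]
of the scalar variable $\zeta$ is holomorphic in a neighborhood of the closed unit disc. If $|\zeta|=1$, then $G(\zeta)=\zeta\,\Phi(h+t\zeta g^*)$, because $(t\zeta g^*)^*=t\bar\zeta g$. Hence $|L(G(\zeta))|\leq s$ for $|\zeta|=1$. By the maximum principle, $|L(G(0))|\leq s$. As $G(0)=tg/(1+h)$, the claim is proved.
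\smallskip

Consider the function
\[
F(\lambda):=L\Big(\frac{g}{1+(1-\lambda)h_0}\Big).
\]
Since $\|h_0\|<\frac14$, it is holomorphic in a neighborhood of the disc $|\lambda|\leq2$, and $|F|\leq4$ on this disc. By the claim, $|F(\lambda)|\leq s/t$ for $|\lambda|\leq t$. Hadamard's three circles theorem gives
\[
|L(g)|=|F(1)|\leq4^{1-\theta}(s/t)^\theta,\quad\mbox{ where }\ \theta:=\frac{\log2}{\log(2/t)}.
\]
The numbers $k$, $t$ and $\theta$ depend neither on $L$ nor on $g$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that $\II=\bigcup_{k\in\w}A_k$, where no $A_k$ is norming. Choose a sequence $(k_n)_{n\in\w}$ in which every $k\in\w$ occurs infinitely often. For each $n$ there is a functional $L_n$ such that
\[
\|L_n\|=1\quad\mbox{ and }\quad |L_n(B)|\leq2^{-n^2}\ \mbox{ for all }B\in A_{k_n}.
\]
Let $V$ be given by Theorem~\ref{t:MK} for this sequence, and let $k$, $\Lambda$ and $\theta$ be given by Proposition~\ref{p:Holder} for this $V$. For the infinitely many $n$ with $k_n=k$ we obtain
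\[
c_0\,2^{-n}\leq\|L_n\|_V\leq\Lambda\,2^{-\theta n^2}.
\]
This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:UBD}]
The sets $\{f\in H^\infty:\sup_{T\in\mathcal F}\|Tf\|\leq k\}$, $k\in\w$, are closed and absolutely convex, and they cover $\II$. By Theorem~\ref{t:main}, one of them is norming, and hence it is a neighborhood of zero.
\end{proof}

It is immediate from the definition that if a strongly thick set is a countable union of sets, then one of them is strongly thick. So the constant in (\ref{e:interp}) can be fixed once and for all.

\begin{corollary}\label{c:delta}
There is $\delta>0$ such that the set of Blaschke products satisfying {\rm(\ref{e:interp})} is strongly thick in $H^\infty$.
\end{corollary}

\begin{problem}
Does the conclusion of Corollary~\ref{c:delta} hold for every $\delta<1$?
\end{problem}


\section{Applications to the span of inner functions and to spaces of analytic functions}\label{sec:appl}


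Following Todd and Saxon \cite{TS}, a locally convex space is {\em unordered Baire-like} if every countable cover of it by closed absolutely convex sets contains a neighborhood of zero. Requiring this only for increasing covers, one obtains the {\em Baire-like} spaces. Thus
\[
\mbox{Baire}\ \Longrightarrow\ \mbox{unordered Baire-like}\ \Longrightarrow\ \mbox{Baire-like}\ \Longrightarrow\ \mbox{barrelled}.
\]
The next proposition locates the spans of inner functions, of Blaschke products and of $\II$ in this chain. Its second part adapts the category argument of Douglas, Shapiro and Shields \cite{DSS} for non-cyclic vectors of the backward shift.

\begin{proposition}\label{p:span}
Let $E\subseteq H^\infty$ be the linear span of a set of inner functions which contains $\II$. Then:
\begin{enumerate}
\item[{\rm(i)}] $E$ is unordered Baire-like;
\item[{\rm(ii)}] $E$ is not a Baire space and does not have the property $(MK)$.
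\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $E$ be covered by closed absolutely convex subsets $A_k$ of $E$. By Theorem~\ref{t:main}, some $A_k$ is norming. Its closure in $H^\infty$ is a neighborhood of zero, and the trace of this closure on $E$ is $A_k$.

(ii) For $k\geq1$, let $F_k$ be the set of all $f\in H^\infty$ for which there is $q\in H^\infty$ with
\[
\|q\|\leq1,\qquad\max_{|z|\leq1/2}|q(z)|\geq1/k,\qquad q\bar f\in H^\infty.
\]
The space $H^\infty$ is weak$^*$ closed in $L^\infty(\TT)$, and its unit ball is weak$^*$ sequentially compact. Since weak$^*$ convergent sequences converge locally uniformly, each $F_k$ is norm closed. The union $F:=\bigcup_kF_k$ is a linear subspace which contains all inner functions.

The function $e^z$ does not belong to $F$. Otherwise $q(z)e^{1/z}=p(z)$ almost everywhere on $\TT$ for some $p,q\in H^\infty$ with $q\neq0$. By the boundary uniqueness theorem, this equality holds for $0<|z|<1$. Then $e^{1/z}$ is meromorphic at zero, which is false.

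Thus every $F_k$ is nowhere dense in $H^\infty$. Since $E$ is dense in $H^\infty$ and $E\subseteq F$, the space $E$ is meager in itself. By a theorem of Burzyk, Kli\'s and Lipecki \cite{BKL}, a metrizable topological vector space is Baire if each of its null sequences has a subsequence with convergent series. In a normed space all null sequences are Mackey null. Hence $E$ does not have the property $(MK)$.
\end{proof}

Seever \cite{Seever} deduced from Theorem~\ref{t:NG} that a bounded operator from a Banach space into the space of bounded $\Sigma$-measurable functions is onto if its range contains all characteristic functions. Here is the analogue for $H^\infty$. By a {\em Fr\'echet space of analytic functions} we mean a complete metrizable locally convex space which is continuously included in the space of all analytic functions on $\DD$ with the compact-open topology. No assumption about pointwise limits of bounded sequences is made.

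\begin{theorem}\label{t:spaces}
Let $\{X_k\}_{k\in\w}$ be Fr\'echet spaces of analytic functions, none of which contains $H^\infty$. Then there is an interpolating Blaschke product which belongs to no $X_k$. In particular, a Fr\'echet space of analytic functions which contains $\II$ contains $H^\infty$.
\end{theorem}

\begin{proof}
Assume that the spaces $X_k$ cover $\II$. By Theorem~\ref{t:main}, for some $k$ the space $Y:=X_k\cap H^\infty$ is strongly thick in $H^\infty$. Equipped with the seminorms of $X_k$ together with the norm of $H^\infty$, it is a Fr\'echet space. Let $U$ be an absolutely convex neighborhood of zero in $Y$. The sets $nU$ cover $Y$, so $U$ is norming, and its closure in $H^\infty$ is a neighborhood of zero. Thus the inclusion $Y\to H^\infty$ is continuous and almost open. By the Banach--Schauder open mapping theorem it is onto. Hence $H^\infty\subseteq X_k$, a contradiction.
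\end{proof}

To illustrate Theorem~\ref{t:spaces}, recall that Rudin \cite{Rudin} found a function in $H^\infty$ whose derivative is not integrable over $\DD$, and Pel\'aez \cite{Pelaez} later constructed an interpolating Blaschke product with the same property. The theorem shows that such a passage from a bounded function to an interpolating Blaschke product is possible for every condition which defines a Fr\'echet space of analytic functions.

\begin{problem}
Does a quasi-Banach space of analytic functions on $\DD$ which contains all inner functions contain $H^\infty$?
\end{problem}

We finish with an analogue of the Vitali--Hahn--Saks theorem.

\begin{corollary}
Let $\{L_n\}_{n\in\w}\subseteq(H^\infty)^*$. If the sequence $\{L_n(B)\}_{n\in\w}$ converges for every $B\in\II$, then $\{L_n\}_{n\in\w}$ converges in the weak topology of the Banach space $(H^\infty)^*$.
\end{corollary}

\begin{proof}
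By Corollary~\ref{c:UBD}, the sequence is bounded. It converges pointwise on the span of $\II$, which is dense, and hence it is weak$^*$ convergent. By Bourgain's theorem \cite{Bourgain}, every weak$^*$ convergent sequence in $(H^\infty)^*$ converges weakly.
\end{proof}


\end{document}
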